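# Gaussian Approximation for Random Forest via Dyadic Local Dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of multivariate Gaussian approximation bounds for random forest predictions built on the $k$-potential nearest neighbors of a Poisson sample. Such bounds were stated by Shi, Bhattacharjee, Balasubramanian and Polonik (2024). Their theorem is false as printed: its proof uses locality of the weights and a bound on the marginal densities, and we show by examples that neither can simply be dropped. Under the bound on the marginals, we prove the theorem for arbitrary weights, with smaller exponents and one extra term that vanishes for local weights. For uniform weights we obtain the announced rate with no extra term and a better dependence on $k$. The proof uses a dyadic grid, Taylor's formula and the classical Berry–Esseen theorem.

## 1 Introduction

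A random forest (Breiman, 2001) predicts the response at a test point by a weighted average of training responses. Lin and Jeon (2006) observed that the points receiving weight are $k$-potential nearest neighbors ($k$-PNNs) of the test point. Biau and Devroye (2010) studied consistency of the resulting estimators, and Peng, Coleman and Mentch (2022) gave Berry–Esseen bounds for subsampled forests.

Shi, Bhattacharjee, Balasubramanian and Polonik (2024), cited below as SBBP, consider several test points and growing $k$, in four probability metrics. They start from the second-order Poincaré inequalities of Schulte and Yukich (2019), extend the region-based stabilization theory of Bhattacharjee and Molchanov (2022) to vectors, and then estimate a long list of iterated integrals. Trauthwein and Yukich (2026) have since shortened the univariate second-order inequality. We know of no other proof of the forest bounds.

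### 1.1 Contributions and the need for a corrected statement

Theorem 3.1 of SBBP cannot be proved verbatim, because it is false. Its proof uses two properties that are not among the hypotheses.

- *Locality.* At the start of their Appendix B, the weight of a point is taken to depend only on the sample in the rectangle joining it to the test point. Even uniform weights violate this, through their denominator. For general weights the conclusion fails (Proposition 3.1).
- *Bounded marginals.* The proof of their Lemma B.1 takes the marginal densities to be locally bounded. Without a condition of this kind the conclusion fails even for uniform weights (Proposition 3.2).

We assume the second property. For local weights we then prove their bound, and for arbitrary weights we prove it with an added term measuring the failure of locality. Estimating that term gives their Corollary 3.1 on uniform weights.

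The proof has three steps.

1. On a dyadic grid around the test point, a local statistic is exactly a sum of finite-range variables whose sizes decay geometrically in the range. This gives a univariate bound for smooth test functions.
2. Different test points use disjoint parts of the sample with high probability, so coordinates can be treated one at a time.
3. Given the covariates, the regression noise is nearly Gaussian, and it smooths the indicator of a convex set.

The ingredients have precedents. Bai, Devroye, Hwang and Tsai (2005) applied Stein's method to maximal points on a logarithmic scale, losing powers of $\log\log n$. We avoid this loss by telescoping conditional expectations, a device going back at least to Ibragimov (1962); see Fischer (2019) for Stein's method with many dependence ranges. Our Taylor computation is that of Barbour, Karoński and Ruciński (1989). Smoothing by conditioning also appears in Cong and Xia (2020).

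Section 2 describes the model and Section 3 the main results. Section 4 states the two probabilistic tools. Proofs are in Appendices A and B, the counterexamples in Appendix C, and the classical facts we use in Appendix D.

## 2 Random forests and $k$-potential nearest neighbors

Let $d,n\ge2$ and $k\ge1$, and write $\ell=\log^{d-1}n$. Let $\mathbb Q$ be a probability measure on $\mathbb R^d$ with an a.e. continuous density $g$. The sample $\mathcal P$ is a Poisson process of intensity $n\mathbb Q$. Its points carry i.i.d. marks $\varepsilon_x$ and responses $y_x=r(x,\varepsilon_x)$. Put
$$r_0(x)=\mathbb Er(x,\varepsilon),\qquad \sigma^2(x)=\operatorname{Var}r(x,\varepsilon),\qquad \phi(x)=1+\mathbb E|r(x,\varepsilon)|^6 .$$
As in SBBP, we assume that $\sigma^2:=\inf_x\sigma^2(x)>0$ and that $\int\mathbb E|r(x,\varepsilon)|^{6+p}\,\mathbb Q(dx)<\infty$ for some $p>0$.

Fix a test point $x_0$, and let $R_x$ be the closed axis-parallel rectangle with opposite corners $x_0$ and $x$. A sample point $x$ is a *$k$-PNN* of $x_0$ if $R_x$ contains fewer than $k$ other sample points. Let $\mathcal L$ be the set of $k$-PNNs and $L=|\mathcal L|$. A quantity indexed by a deterministic point $x$ is always evaluated after $(x,\varepsilon_x)$ has been added to the sample.

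**Definition 2.1.** *Weights* at $x_0$ are real measurable functions $W_x$ of $x$, the covariates and an independent randomization, which vanish unless $x\in\mathcal L$.

- They have *size* $\Omega$ if $\|W_x\|_6\le\Omega$ for $\mathbb Q$-a.e. $x$.
- They are *local* if $W_x$ is a function of $x$ and the covariates in $R_x$ alone.
- A *local predictor* of size $\Omega$ is a sum $\sum_{x\in\mathcal P}(w_xy_x+w'_x)$, where $w$ and $w'$ are local weights of size $\Omega$.

The forest prediction at $x_0$ is $F=\sum_{x\in\mathcal P}W_xy_x$. SBBP also require the weights to be nonnegative and to sum to one, which we do not need.

For test points $x_{0,1},\dots,x_{0,m}$, put $v_i(x)=\prod_{j=1}^d\big(|x^{(j)}-x_{0,i}^{(j)}|\wedge1\big)$.

**Definition 2.2.** For $K\ge1$, the test points are *$K$-regular* if the following hold for every $i$.

- **(K1)** $g\ge1/K$ on $x_{0,i}+[-1/K,1/K]^d$.
- **(K2)** $\int_B\phi\,d\mathbb Q\le K\prod_jt_j$ for all $t\in(0,1]^d$, where $B=\{x:|x^{(j)}-x_{0,i}^{(j)}|\wedge1\le t_j\text{ for all }j\}$.
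- **(K3)** $\int(v_iv_{i'})^{-3/4}\,d\mathbb Q\le K$ for all $i'\ne i$.

The condition on the marginals is the following. It is void when $d=2$.

**(G)** For each $J\subset\{1,\dots,d\}$ with $2\le|J|\le d-1$ and $\mathbb Q$-a.e. $x$, the marginal density $g_J$ is essentially bounded near $x^J$.

SBBP use the stronger property that the marginals of $\phi_1g$ are locally bounded, where $\phi_1\geq1$ is a moment function of the response.

## 3 Main results: Rates of multivariate Gaussian approximation

### 3.1 Probability metrics

Each metric has the form $\sup_h|\mathbb Eh(X)-\mathbb Eh(Y)|$, where $h$ ranges over a class of functions on $\mathbb R^m$:

- for $\mathsf d_2$, the 1-Lipschitz $C^2$ functions with $\|\operatorname{Hess}h\|_{op}\le1$;
- for $\mathsf d_3$, the $C^3$ functions with second and third partial derivatives bounded by 1;
- for $\mathsf d_{\rm cvx}$, the indicators of measurable convex sets;
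- for $\mathsf d_K$, the indicators of lower orthants.

Below, $\mathsf d$ is any of the four, and $\mathcal N$ is a standard Gaussian vector.

### 3.2 Gaussian approximation bounds for random forests

Let $F_i$ be the prediction at $x_{0,i}$, with weights $W^{(i)}$. Let $\mathbf F=(F_1,\dots,F_m)$ have invertible covariance matrix $\Sigma$, and put $\omega^2=\min_i\mathbb E\sum_x(W_x^{(i)})^2$.

**Theorem 3.1.** *Under (G), $\mathbb Q^m$-almost every tuple of test points is $K$-regular for some $K$.*

*Let the test points be $K$-regular and let all the weights have size $\Omega$. Choose any local predictors $U_i$ of size $\Omega$ at $x_{0,i}$, and put*
$$\mathsf W=\Omega^2/\omega^2,\qquad \Delta=\max_i\operatorname{sd}(F_i-U_i)/\omega .$$
*Then for every $\delta>0$ there is $C=C(d,\sigma,K,\delta)$ such that*
$$\mathsf d\big(\Sigma^{-1/2}(\mathbf F-\mathbb E\mathbf F),\mathcal N\big)\le Cm^3\Big(k^{3+\delta}\,\mathsf W^{3/2}\log^{d-1}n+\Delta\Big).$$
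*For local weights one can take $U_i=F_i$, so that $\Delta=0$.*

**Corollary 3.1.** *Let the test points be $K$-regular. At each of them let $W_x=w_x/\sum_zw_z$, where $w$ is local and $1/K\le w_x\le1$ on $\mathcal L$. This includes the uniform weights $W_x=\mathbf 1_{x\in\mathcal L}/L$. Then for every $\delta>0$,*
$$\mathsf d\big(\Sigma^{-1/2}(\mathbf F-\mathbb E\mathbf F),\mathcal N\big)\le C\,\frac{m^3k^{3/2+\delta}}{\log^{(d-1)/2}n}.$$

**Remark 3.1 (Comparison with SBBP).** Their Theorem 3.1 asserts the bound
$$c\,m^{43/6}k^{\tau+1}\max_{j\in\{1,4\}}W(n,k)^{1/2+1/j}\,\ell^{1/j}.\tag{3.1}$$
Here $W(n,k)=\Omega^2/\omega^2$, with $\Omega$ the supremum of $\|W^{(i)}_x\|_{6+p}$ over $i$, $x$ and the insertion of up to nine further points. This is an admissible size, so we may take $\mathsf W=W(n,k)$. For uniform weights and $k\geq11$ they assert the bound $c\,m^{43/6}k^\tau\ell^{-1/2}$.

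Their exponent is $\tau=6\beta(1+\zeta)+\frac12+\lceil21(1+\zeta)/(6+p/2)\rceil$, with $\zeta>0$ and $6\beta\ge p/(12+p)$. The ceiling can equal 1 only if $p\ge30$, so $\tau>11/5$ always. Hence, with $\delta=1/5$, Theorem 3.1 gives (3.1) for local weights, and Corollary 3.1 gives their bound for uniform weights. Since $W(n,k)\ge c/(k\ell)$ by (A.4) below, Corollary 3.1 also gives (3.1) for all the weights it covers.

**Remark 3.2 (Locality and normalization).** Weights that sum to one on every nonempty sample are never local. Indeed, two points on opposite sides of $x_0$ would each get the weight they have alone, namely 1. So the case $\Delta=0$ is what the argument of SBBP addresses, and the term $\Delta$ is what reaches normalized forests.

**Remark 3.3 (The constant).** Our constant depends on the test points and on $r$ through $K$. The constants in the proof of SBBP also depend on both, although their statement does not say so. Dependence on the test points is unavoidable: for uniform weights and fixed $n$, $\mathbb P(F_1=F_2)\to1$ as $x_{0,2}\to x_{0,1}$.

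### 3.3 The corrections are needed

Both examples have $m=1$, $k=11$ and standard Gaussian additive noise, and they satisfy all the printed hypotheses of SBBP.

**Proposition 3.1.** *Let $\mathbb Q$ be uniform on $[0,1]^d$, let $r_0=0$, and let $x_0$ be an interior point. There are nonnegative weights summing to one for which (3.1) tends to zero, but none of the four distances does.*

**Proposition 3.2.** *For $d=4$ there are an a.e. continuous density $g$, a bounded $r_0$ and a sequence $n_j\to\infty$ with the following property. For $x_0$ in a set of positive $\mathbb Q$-measure, the standardized prediction with uniform weights tends to $0$ in probability along $n_j$.*

## 4 Local sums and Gaussian approximation

A *local sum* at $x_0$ is a variable $U=\sum_{x\in\mathcal P}\xi_x$, where $\xi_x$ is a function of $x$ and the marked points in $R_x$, and vanishes unless $x\in\mathcal L$. It has *size $\Omega$ in $L_q$* if $\mathbb E|\xi_x|^q\le\Omega^q\phi(x)$ for $\mathbb Q$-a.e. $x$. For example, a local predictor of size $\Omega$ is a local sum of size $2\Omega$ in $L_6$. We write $\bar U=U-\mathbb EU$.

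**Theorem 4.1.** *Let $x_0$ be $K$-regular and let $U$ be a local sum of size $\Omega$ in $L_q$. Fix $\delta>0$ and put $\kappa=k^{1+\delta}\Omega$.*

*(a) If $2\le u<q$, then $\|\bar U\|_u\le C\kappa\sqrt\ell$.*

*(b) Let $q>3$ and $G\sim N(0,\operatorname{Var}U)$. If $h\in C^2(\mathbb R)$ has bounded second derivative, then*
$$|\mathbb Eh(\bar U)-\mathbb Eh(G)|\le C\kappa^3\ell\,\min\big\{\|h'''\|_\infty,\ \|h''\|_\infty/\operatorname{sd}(U)\big\},$$
*where $\|h'''\|_\infty=\infty$ if $h\notin C^3$.*

**Proposition 4.1.** *Let the test points be $K$-regular and let $k\le\ell$. There are mutually independent copies $\mathcal P^1,\dots,\mathcal P^m$ of $\mathcal P$, coupled with $\mathcal P$, such that outside an event of probability at most $\pi:=Cm^2\ell^{-4}$:*

- *the sets of $k$-PNNs of the test points in $\mathcal P$ are pairwise disjoint;*
- *every local sum at $x_{0,i}$ has the same value on $\mathcal P$ and on $\mathcal P^i$.*

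## 5 Discussion

The argument bypasses the abstract stabilization bounds in Section 4 of SBBP, which we neither use nor dispute. We do not claim that the power of $k$ in Corollary 3.1 is optimal. It would also be useful to estimate $\Delta$ for specific tree-growing schemes.

## 6 Notation

- $c$ and $C$ are positive constants that may change from line to line. They depend only on $d,\sigma,K,\delta$ and the exponents in use.
- $\|\cdot\|_u$ is the $L_u$ norm, taken of the Euclidean length for vectors, and $\operatorname{sd}$ is the standard deviation.
- $|a|=a_1+\dots+a_d$ for $a\in\mathbb N_0^d$, and $e_j$ is the $j$th unit vector.

## Appendix A Proofs of results in Section 4

### A.1 Dyadic cells

Fix one test point and write $v=v_i$. Let $\psi(x)=\mathbb P(x\in\mathcal L)$. By (K1), $\mathbb Q(R_x)\ge cv(x)$. A Poisson variable $N$ of mean $\lambda$ satisfies $\mathbb P(N<k)\le\mathbb Ee^{1-N/k}\le e^{1-\lambda/(2k)}$. Therefore
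$$\psi(x)\le e^{1-cnv(x)/k}.\tag{A.1}$$

For $a\in\mathbb N_0^d$, let $B_a$ be the set in (K2) with $t_j=2^{-a_j}$, and put
$$H_a=B_a\setminus\bigcup_jB_{a+e_j},\qquad z_a=\frac{n2^{-|a|}}{k},\qquad\theta_a=\min(z_a,1/z_a).$$
The cells $H_a$ partition $\mathbb R^d$ up to a null set. For $x\in H_a$ we have $R_x\subset B_a$ and $v(x)\ge2^{-|a|-d}$. Hence
$$n\int_{B_a}\phi\,d\mathbb Q\le Kkz_a,\qquad\psi\le e^{1-cz_a}\ \text{ on }H_a.\tag{A.2}$$

At most $(j+1)^{d-1}$ indices have $|a|=j$, and for these $\theta_a=2^{-|j-\log_2(n/k)|}$. So for each $\gamma>0$,
$$\sum_a\theta_a^\gamma\le C\ell,\qquad n\int\psi^\gamma\phi\,d\mathbb Q\le Ck\sum_az_ae^{-cz_a}\le Ck\ell.\tag{A.3}$$
For weights of size $\Omega$, Hölder's inequality gives $\mathbb E|W_x|^u\le\Omega^u\psi(x)^{1-u/6}$. By the Mecke formula,
$$\mathbb E\sum_x|W_x|^u\phi(x)\le C\Omega^uk\ell,\qquad u=1,2,3.\tag{A.4}$$

**Lemma A.1.** *In the setting of Theorem 4.1, let $2\le u<q$. There are $\gamma>0$ and centered variables $Y_{a,s}$, for $a\in\mathbb N_0^d$ and $s\ge0$, such that*
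$$\bar U=\sum_{a,s}Y_{a,s},\qquad\|Y_{a,s}\|_u\le C\kappa\,\theta_a^\gamma\,2^{-\gamma s},$$
*and $Y_{a,s}$ depends only on the marked sample in the cells $H_b$ with $b\in a+\{0,\dots,s\}^d$.*

*Proof.* Let $t=(u+q)/2$ and $X_a=\sum_{x\in\mathcal P\cap H_a}\xi_x$, and let $N_a$ be the number of sample points in $H_a$. Then $|X_a|^t\le N_a^{t-1}\sum_{x\in\mathcal P\cap H_a}|\xi_x|^t$. Apply the Mecke formula, then Hölder's inequality with exponents $\rho,\rho,q/t$, where $\rho=2q/(q-t)$, and then (A.2):
$$\begin{aligned}\mathbb E|X_a|^t&\le n\int_{H_a}\big\|(1+N_a)^{t-1}\big\|_\rho\,\psi^{1/\rho}\,\Omega^t\phi\,d\mathbb Q\\&\le C\Omega^t(1+kz_a)^{t-1}kz_ae^{-cz_a}\le C(k\Omega)^tz_ae^{-cz_a}.\end{aligned}$$

Let $\mathcal F_{a,s}$ be generated by the marked sample in the cells named in the lemma, with $\mathcal F_{a,-1}$ trivial. Define
$$Y_{a,s}=\mathbb E[X_a\mid\mathcal F_{a,s}]-\mathbb E[X_a\mid\mathcal F_{a,s-1}].$$
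Since $X_a$ depends only on the sample in $B_a$, martingale convergence gives $\sum_sY_{a,s}=\bar X_a$.

Obtain $X_a'$ from $X_a$ by resampling the process outside the cells that generate $\mathcal F_{a,s-1}$. Then $Y_{a,s}=\mathbb E[X_a-X_a'\mid\mathcal F_{a,s}]$. Moreover $X_a=X_a'$ unless one of the two processes has a point in $\bigcup_jB_{a+se_j}$. By (A.2), this has probability at most $Ckz_a2^{-s}$. With $\gamma=\min(\delta,1/u-1/t)$, Hölder's inequality yields
$$\|Y_{a,s}\|_u\le2\|X_a\|_t\,(Ckz_a2^{-s})^\gamma\le C\kappa\,2^{-\gamma s}z_a^{\gamma+1/t}e^{-cz_a}\le C\kappa\,\theta_a^\gamma2^{-\gamma s}.$$
By (A.3), the double series converges absolutely in $L_u$. ∎

### A.2 Proof of Theorem 4.1

(a) Fix $s$. The $Y_{a,s}$ with $a$ in one residue class modulo $s+1$ use disjoint cells, so they are independent. The Marcinkiewicz–Zygmund inequality and (A.3) give
$$\Big\|\sum_aY_{a,s}\Big\|_u\le C(s+1)^d2^{-\gamma s}\kappa\sqrt\ell.$$
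Now sum over $s$.

(b) Use Lemma A.1 with $u=3$, and write $S=\bar U$ and $\varrho=\operatorname{sd}(U)$. For $\alpha=(a,s)$ and $\beta=(b,s')$, write $\alpha\sim\beta$ if their sets of cells meet. Given $\alpha$ and $s'$, this holds for at most $(s+s'+1)^d$ values of $b$.

Let $T_\alpha$ be the sum of the $Y_\nu$ with $\nu\sim\alpha$. Let $T_{\alpha\beta}$ be the sum of the $Y_\nu$ with $\nu\sim\alpha$ or $\nu\sim\beta$. Then
$$\|T_\alpha\|_3\le C\kappa(s+1)^d,\qquad\|T_{\alpha\beta}\|_3\le C\kappa(s+s'+1)^d .$$
Moreover $S-T_\alpha$ is independent of $Y_\alpha$, and $S-T_{\alpha\beta}$ is independent of $(Y_\alpha,Y_\beta)$. Also $\varrho^2=\sum_{\alpha\sim\beta}\mathbb EY_\alpha Y_\beta$. For $f$ with bounded second derivative, it follows that
$$\begin{aligned}\mathbb E[Sf(S)-\varrho^2f'(S)]={}&\sum_\alpha\mathbb E\,Y_\alpha\big[f(S)-f(S-T_\alpha)-T_\alpha f'(S)\big]\\&+\sum_{\alpha\sim\beta}\operatorname{Cov}\big(Y_\alpha Y_\beta,\ f'(S)-f'(S-T_{\alpha\beta})\big).\end{aligned}$$
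By the Taylor and Hölder inequalities, the absolute value of the right side is at most
$$C\|f''\|_\infty\,\kappa^3\sum_{a,s,s'}\theta_a^\gamma\,2^{-\gamma(s+s')}(s+s'+1)^{2d}\le C\|f''\|_\infty\,\kappa^3\ell.\tag{A.5}$$

Take $G$ independent of $S$. For $0<t<1$ put $f_t(x)=\mathbb Eh'(\sqrt t\,x+\sqrt{1-t}\,G)$. Gaussian integration by parts gives
$$\frac d{dt}\mathbb Eh(\sqrt t\,S+\sqrt{1-t}\,G)=\frac{\mathbb E[Sf_t(S)-\varrho^2f_t'(S)]}{2\sqrt t},\qquad\|f_t''\|_\infty\le\min\Big\{\|h'''\|_\infty,\frac{\|h''\|_\infty}{\varrho\sqrt{1-t}}\Big\}.$$
Insert (A.5) and integrate over $t$. ∎

### A.3 Proof of Proposition 4.1

The sets $D_i=\{x:v_i(x)<v_{i'}(x)\text{ for all }i'\ne i\}$ are disjoint. Let $\mathcal P^i$ equal $\mathcal P$ on $D_i$, and a fresh independent sample off $D_i$. These are mutually independent copies of $\mathcal P$.

Where $v_{i'}\le v_i$, (A.1) gives
$$\psi_i\le C(nv_i/k)^{-3/2}\le C(k/n)^{3/2}(v_iv_{i'})^{-3/4}.$$
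By the Mecke formula and (K3), the expected number of $k$-PNNs of $x_{0,i}$ outside $D_i$ is at most $Cmk^{3/2}n^{-1/2}\le Cm\ell^{-4}$. So, outside an event of probability at most $\pi$, the $k$-PNNs of each $x_{0,i}$ lie in $D_i$, both in $\mathcal P$ and in $\mathcal P^i$. This gives disjointness.

Now let $x$ be a $k$-PNN of $x_{0,i}$ in one of $\mathcal P,\mathcal P^i$. All points of that sample in $R_x$ are $k$-PNNs, so they lie in $D_i$ and belong to both samples. Suppose the other sample had a point in $R_x\setminus D_i$, and choose such a point $z$ with $R_z$ minimal under inclusion. The remaining points of that sample in $R_z$ are common points of $R_x\setminus\{x\}$, so there are fewer than $k$ of them. Then $z$ is a $k$-PNN outside $D_i$, a contradiction. Thus the two samples agree on $R_x$, and all local sums agree. ∎

## Appendix B Proofs of results in Section 3.2

### B.1 Proof of Theorem 3.1

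**Regularity of almost all test points.** Condition (K1) holds at every continuity point of $g$ with $g>0$. For a bounded set $E$, the integral $\int_Ev_i(x)^{-3/4}dx_{0,i}$ is bounded in $x$. So (K3) holds almost everywhere by Fubini's theorem.

For (K2), let $f_J$ be the marginal of $\phi g$ in the coordinates $J$. It is integrable. On a box where $g_J$ is bounded, Jensen's inequality shows that $f_J\in L^{1+p/6}$. For $|J|\ge2$, countably many such open boxes cover $x^J$ for $\mathbb Q$-a.e. $x$, by (G) and the a.e. continuity of $g$.

By the maximal theorem, $\mathbb Q$-a.e. $x_0$ therefore has an $\eta\in(0,1)$ with the following property. For every nonempty $J$, the averages of $f_J$ over boxes centered at $x_0^J$ with half-sides at most $\eta$ are bounded. Given $t$, take $J=\{j:t_j\le\eta\}$ and integrate out the other coordinates. This bounds $\int_B\phi\,d\mathbb Q$ by a constant times $\prod_{j\in J}t_j\le\eta^{-d}\prod_jt_j$, which is (K2).

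**Step 1: Reductions.** Divide all weights by $\omega$, so that $\omega=1$. Put
$$\kappa=k^{1+\delta/3}\Omega,\qquad\epsilon=\kappa^3\ell+\Delta.$$
We must bound the distance by $Cm^3\epsilon$. By (A.4) with $u=2$ we have $\kappa^2\ell\ge ck$, and hence
$$\kappa+\kappa^2\sqrt\ell+k^{3/2}\ell^{-1/2}\le C\epsilon.\tag{B.1}$$

The test functions for $\mathsf d_2$ and $\mathsf d_3$ satisfy $\|\operatorname{Hess}h\|_{op}\le m$, so all four distances are at most $m^2$. We may therefore assume $\epsilon\le c_0/m$ for a small constant $c_0$. Then (B.1) gives $k\le\ell$ and $\pi\le Cm^2\epsilon$.

Let $U_i'=U_i(\mathcal P^i)$, with $\mathcal P^i$ from Proposition 4.1. The $U_i'$ are independent. By Theorem 4.1(a) and (B.1),
$$\|U_i-U_i'\|_2\le2\|\bar U_i\|_4\,\pi^{1/4}\le C\sqrt m\,\epsilon,\qquad\text{so}\qquad\|\bar{\mathbf F}-\bar{\mathbf U}'\|_2\le Cm\epsilon.\tag{B.2}$$

Let $(\mathbf G,\mathbf G')$ be centered and jointly Gaussian, with the covariance of $(\mathbf F,\mathbf U')$. Then $\mathbf G'$ has the diagonal covariance $\Sigma'=\operatorname{diag}(\operatorname{Var}U_i)$, and $\|\mathbf G-\mathbf G'\|_2\le Cm\epsilon$.

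Conditioning on the covariates and the randomization shows that $\operatorname{Var}F_i\ge\sigma^2$. So $\operatorname{sd}(U_i)\ge\sigma-\Delta\geq3\sigma/4$. By (B.2), for every unit vector $z$,
$$\big|(z^T\Sigma z)^{1/2}-(z^T\Sigma'z)^{1/2}\big|\le Cm\epsilon.$$
Thus $\Sigma\succeq(\sigma/2)^2I$, and the eigenvalues of $\Sigma^{-1/2}\Sigma'\Sigma^{-1/2}$ are within $Cm\epsilon$ of 1. Diagonalizing this matrix and comparing one coordinate at a time gives
$$\mathsf d_{TV}(\mathbf G,\mathbf G')\le Cm^2\epsilon.\tag{B.3}$$

**Step 2: The metrics $\mathsf d_2$ and $\mathsf d_3$.** Let $\|\operatorname{Hess}h\|_{op}\le m$ and put $\tilde h=h\circ\Sigma^{-1/2}$. We have
$$|h(b)-h(a)-\nabla h(0)\cdot(b-a)|\le m\,|b-a|\,(|a|+|b-a|).$$
All our vectors are centered, and $\|\Sigma^{-1/2}\bar{\mathbf F}\|_2=\sqrt m$. So (B.2) gives
$$|\mathbb E\tilde h(\bar{\mathbf F})-\mathbb E\tilde h(\bar{\mathbf U}')|\le Cm^{5/2}\epsilon,$$
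and the same bound holds for the pair $(\mathbf G,\mathbf G')$.

Finally, replace the independent coordinates of $\bar{\mathbf U}'$ by independent Gaussians with the same variances, one at a time. By Theorem 4.1(b), each replacement costs at most $Cm\epsilon$. The result has the law of $\mathbf G'$, and $\Sigma^{-1/2}\mathbf G$ is standard Gaussian. This settles $\mathsf d_2$ and $\mathsf d_3$.

**Step 3: The metrics $\mathsf d_{\rm cvx}$ and $\mathsf d_K$.** Let $\mathcal G$ be generated by the covariates and the randomization. Drop the index $i$ for now, write $U=\sum_x(w_xy_x+w_x')$, and put
$$M=\mathbb E[\bar F\mid\mathcal G],\quad\tilde M=\mathbb E[\bar U\mid\mathcal G],\quad V=\sum_xW_x^2\sigma^2(x),\quad\tilde V=\sum_xw_x^2\sigma^2(x),\quad\nu^2=\mathbb E\tilde V.$$
By the law of total variance,
$$\mathbb E(M-\tilde M)^2+\mathbb E\sum_x(W_x-w_x)^2\sigma^2(x)=\operatorname{Var}(F-U)\le\Delta^2.$$
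Hence $\|M-\tilde M\|_2\le\Delta$ and $\|\sqrt V-\sqrt{\tilde V}\|_2\le\Delta$. In particular $\nu\ge\sigma-\Delta\geq\sigma/2$.

Now $\tilde V$ is a local sum of size $\Omega^2$ in $L_3$. So Theorem 4.1(a) and (B.1) give
$$\mathbb E\big|\sqrt{\tilde V}-\nu\big|\le\operatorname{sd}(\tilde V)/\nu\le C\kappa^2\sqrt\ell\le C\epsilon.$$

Given $\mathcal G$, the variable $\bar F$ is a sum of independent terms, with mean $M$ and variance $V$. Its conditional Kolmogorov distance from $N(\tilde M,\nu^2)$ is at most
$$C\Big(\sum_x|W_x|^3\phi(x)+|\sqrt V-\nu|+|M-\tilde M|\Big).\tag{B.4}$$
This is trivial if $V<\nu^2/4$, and otherwise it follows from the Berry–Esseen theorem. By (A.4) and the estimates above, (B.4) has expectation at most $C\epsilon$.

Fix a convex set $A\subset\mathbb R^m$. Let $\mathbf Z\sim N(0,\operatorname{diag}(\nu_i^2))$ and $h(z)=\mathbb P(z+\mathbf Z\in A)$. When the sets of $k$-PNNs are disjoint, the $F_i$ are independent given $\mathcal G$. Every line meets $A$ in an interval. So we may replace the $\bar F_i$ by conditionally independent $N(\tilde M_i,\nu_i^2)$ variables one at a time, each at a cost of twice (B.4). Therefore
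$$|\mathbb P(\bar{\mathbf F}\in A)-\mathbb Eh(\tilde{\mathbf M})|\le\pi+Cm\epsilon.$$

Each $\tilde M_i$ is a centered local sum of size $2\Omega$ in $L_6$, with terms $w_xr_0(x)+w_x'$. Since $0\le h\le1$, Proposition 4.1 makes the $\tilde M_i$ independent at a further cost $\pi$.

Since $\nu_i\ge\sigma/2$, the second and third partial derivatives of $h$ are bounded by $C$. So Theorem 4.1(b) replaces each $\tilde M_i$ by a Gaussian of the same variance at a cost $C\epsilon$. As $\operatorname{Var}\tilde M_i+\nu_i^2=\operatorname{Var}U_i$, the resulting expectation is $\mathbb P(\mathbf G'\in A)$. Together with (B.3), this gives
$$|\mathbb P(\bar{\mathbf F}\in A)-\mathbb P(\mathbf G\in A)|\le Cm^2\epsilon.$$
Linear maps preserve convexity and $\mathsf d_K\le\mathsf d_{\rm cvx}$, so the proof is complete. ∎

### B.2 Proof of Corollary 3.1

We may assume that $\delta\le1$, that $k\le\ell^{1/3}$ and that $n$ is large, since all distances are at most $m^2$. Fix a test point. Let $L^+$ and $L^-$ count its $k$-PNNs on the two sides of the hyperplane $x^{(1)}=x_0^{(1)}$. We claim that
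$$\mathbb EL^\pm\asymp k\ell,\qquad\|L^\pm-\mathbb EL^\pm\|_u\le Ck^{1+\delta}\sqrt\ell\quad(u\ge2),\qquad\Big\|\frac1{L^\pm\vee1}\Big\|_8\le\frac C{k\ell}.\tag{B.5}$$

The upper bound on the mean is (A.3). For the lower bound, consider the cells with $1/(4K)<z_a\le1/(2K)$ that lie in the cube of (K1). There are at least $c\ell$ of them, and each half of each has $n\mathbb Q$-mass at least $ck$. On them $\psi\ge1/2$, by (A.2) and Markov's inequality.

The second claim is Theorem 4.1(a). With $u=64$ it gives
$$\mathbb P(L^\pm<\mathbb EL^\pm/2)\le C\ell^{-64/6}\le C(k\ell)^{-8},$$
which implies the third.

Adding a point on one side does not change the count on the other side. So by (B.5) the weights $W$ have size $C/(k\ell)$. Two applications of the Cauchy–Schwarz inequality give
$$\mathbb E\sum_xW_x^2\ge\mathbb E[\mathbf 1_{L\ge1}/L]\ge\mathbb P(L\geq1)^2/\mathbb EL\ge c/(k\ell).$$

Put $\Lambda=\sum_xw_x$, $b=\mathbb E\Lambda\asymp k\ell$ and $\mu=b^{-1}\mathbb E\sum_xw_xy_x$. Then $|\mu|\le C$ by (A.4), and
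$$U=b^{-1}\sum_xw_x(y_x-\mu)$$
is a centered local predictor of size $C/(k\ell)$. Hence we may take $\mathsf W\le C/(k\ell)$.

On a nonempty sample we have $F-\mu-U=U(b-\Lambda)/\Lambda$ and $\Lambda\ge(L^+\vee1)/K$. On the empty sample $F=U=0$. So Theorem 4.1(a) and (B.5) give
$$\|F-\mu-U\|_2\le K\|U\|_4\,\|\Lambda-b\|_8\,\Big\|\frac1{L^+\vee1}\Big\|_8+|\mu|e^{-n/2}\le\frac{Ck^{2\delta}}\ell.$$
Thus $\Delta\le Ck^{1/2+2\delta}\ell^{-1/2}$, and Theorem 3.1 gives the result. ∎

## Appendix C Proofs of results in Section 3.3

These examples are not used in the proofs above.

### C.1 Proof of Proposition 3.1

If the sample size is odd and $L^+\ge1$, use uniform weights on the points counted by $L^+$. Otherwise use uniform weights on $\mathcal L$.

A 1-PNN is still an 11-PNN after ten insertions. So, with $p=2$, (B.5) for $k=1$ bounds the numerator of $W(n,11)$ by $C/\ell^2$. The denominator is at least $c/\ell$, as in Section B.2. Hence (3.1) is $O(\ell^{-1/2})$.

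Given the covariates, $F$ is $N(0,V)$, where $V=1/L^+$ or $V=1/L$. By (B.5), along a subsequence $L^\pm/\ell\to a^\pm\in(0,\infty)$ in probability, and $\ell V$ is bounded in $L_8$. So $\ell V$ converges, in law and with its mean, to a variable equally likely to be $1/a^+$ or $1/(a^++a^-)$. The standardized prediction therefore converges to a non-Gaussian scale mixture. Convergence in any of the four metrics would force a Gaussian limit. ∎

### C.2 Proof of Proposition 3.2

The idea is to hide clusters far from the test point that rarely vote, but vote as a block.

**Construction.** Let $I=[0,1]^4$ and $r_0=\mathbf 1_{I^c}$, and write $x'$ for the first three coordinates of $x$. Put $n_0=2$, $p_j=2^{-j}/n_{j-1}$ for $j\geq1$, and $p_0=1-\sum_{j\ge1}p_j\ge1/2$. We choose $n_j$ very large in terms of $j,n_1,\dots,n_{j-1}$. The constants $c_j>0$ below depend only on these earlier quantities.

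For generation $j$, draw $J_j=\lceil n_j/(j^3\log^2n_j)\rceil$ independent uniform centers in $[0,1]^3$. To sample from $\mathbb Q_j$:

1. pick one of these centers $z$ uniformly;
2. take $x'$ uniform in $z+[0,1/n_j]^3$;
3. take $x^{(4)}$ uniform in $10j-x^{(1)}-x^{(2)}-x^{(3)}+[0,\rho_j]$.

Choose $\rho_j\le1$ so small that, with probability at least $3/4$, no two points of a Poisson sample of intensity $n_jp_j\mathbb Q_j$ are coordinatewise comparable. The measure
$$\mathbb Q=p_0\operatorname{Unif}(I)+\sum_{j\ge1}p_j\mathbb Q_j$$
has an a.e. continuous density.

Let $x_0\in[1/4,1/2]^4$ and $v'(z)=\prod_{i\le3}|z^{(i)}-x_0^{(i)}|$. For $n$ large in terms of $j$, the set $\{z\in[0,1]^3:z\ge x_0',\ v'(z)\le j^4/n\}$ has volume at least $cj^4\log^2n/n$. Also $\int_{[0,1]^3} e^{-cnv'}dz\le C\log^2n/n$. By the Borel–Cantelli lemma and Fubini's theorem, we can fix the centers so that for a.e. such $x_0$:

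- (i) for all large $j$, some center $z\ge x_0'$ of generation $j$ has $v'(z)\le j^4/n_j$;
- (ii) for every $c>0$, the sum of $e^{-cn_jv'(z)}$ over generation $j$ tends to 0.

Since $\sum_jJ_j/n_j$ is as small as we like, a set of these $x_0$ of positive measure also satisfies:

- (iii) $|z^{(i)}-x_0^{(i)}|\ge2/n_j$ for all $j$, all centers $z$ of generation $j$, and all $i\le3$.

Fix such an $x_0$ and take $n=n_j$. Let $T$ and $L_I$ count the $k$-PNNs outside and inside $I$. The conditional mean of $F$ given the covariates is $M=T/(T+L_I)$. The count $L_I$ depends only on the uniform sample in $I$. By (B.5), it lies in $[c\log^3n,C\log^3n]$ with probability $1-O(\log^{-3}n)$.

**Typically no cluster votes.** By (iii), the rectangles of all points in the cluster at $z$ contain a common box inside $I$ of mass at least $cv'(z)$. So this cluster contains a $k$-PNN with probability at most $e^{1-cnv'(z)}$. The sum of these bounds tends to 0, by (ii) for generation $j$ and by (iii) for the earlier ones. Later generations have no sample point with probability at least $1-2^{-j}$. Hence $\mathbb P(M=0)\to1$, and $F=O_{\mathbb P}(\log^{-3/2}n)$.

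**Occasionally a whole cluster votes.** Take the center in (i). The rectangles of its cluster lie in a vertical cylinder whose base has volume at most $4j^4/n$. With probability at least $c_j$, this cylinder contains no sample point from $I$ or from earlier generations. Independently, with probability at least $1/2$, generation $j$ has no comparable pair and the cluster has at least $c_j\log^2n$ points. Later generations lie too high to matter, so all these points are then $k$-PNNs. Hence $\mathbb EM^2\ge c_j/\log^2n$.

Finally, $(\mathbb EF)^2=(\mathbb EM)^2\le\mathbb P(M\ne0)\,\mathbb EM^2=o(\mathbb EM^2)$. So $\operatorname{Var}F\ge\operatorname{Var}M\ge\frac12\mathbb EM^2$ for large $j$. Choosing $n_j$ so that $c_j\log n_j\to\infty$ gives $(F-\mathbb EF)/\operatorname{sd}(F)\to0$ in probability. ∎

## Appendix D Auxiliary results

We use the following classical facts.

- **Mecke formula** (Last and Penrose, 2017, Theorem 4.1). For a Poisson process $\eta$ of finite intensity $\lambda$ and measurable $f\ge0$, we have $\mathbb E\sum_{x\in\eta}f(x,\eta)=\int\mathbb Ef(x,\eta+\delta_x)\,\lambda(dx)$.
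- **Berry–Esseen theorem** (Petrov, 1995). For independent centered $X_j$ with total variance $V>0$, we have $\mathsf d_K(\sum X_j,N(0,V))\le CV^{-3/2}\sum\mathbb E|X_j|^3$.
- **Marcinkiewicz–Zygmund inequality** (Petrov, 1995), combined with Minkowski's inequality. For independent centered $X_j$ and $u\ge2$, we have $\|\sum X_j\|_u\le C_u(\sum\|X_j\|_u^2)^{1/2}$.
- **Maximal theorem** (Hardy–Littlewood; Jessen, Marcinkiewicz and Zygmund, 1935). Let $f\in L^s(\mathbb R^j)$ with $s>1$, or with $s=j=1$. Then for a.e. $x$, the averages of $|f|$ over axis-parallel boxes centered at $x$ are bounded.
- **Gaussian comparison.** The total variation distance between $N(a,s^2)$ and $N(b,t^2)$ is at most $C(|a-b|+|s-t|)/\min(s,t)$.
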